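\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem \ref{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\title{Fair and Efficient Allocation of Chores with Surplus\\ via a Single Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible chores among $n$ agents whose disutilities are additive. Akrami, Chaudhury, Garg, Mehlhorn and Mehta proved that if up to $n-1$ extra copies of chores may be handed out, then an allocation that is envy-free up to one chore (EF1) and fractionally Pareto optimal (fPO) can be found in polynomial time. They round an approximate competitive equilibrium by cancelling cycles, repeatedly redistributing earnings, and traversing a forest.

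We give a short proof of this theorem in which one bipartite matching replaces all three steps. Every fractional bundle is first shrunk until it pays exactly one unit. This discards less than one chore in total, which is too little to break Hall's condition. After the matching, each underpaid agent takes one copy.
\end{abstract}

\section{Introduction}

In fair division of chores, a set $M=[m]$ of indivisible tasks has to be shared by a set $N=[n]$ of agents. Agent $i$ suffers a disutility $d_i(c)\ge 0$ from chore $c$, and $d_i(S)=\sum_{c\in S}d_i(c)$ from a bundle $S$. One would like the outcome to be fair, efficient and quickly computable. For the usual notions of fairness and efficiency, it is not known whether all three goals can be met. Akrami et al.~\cite{surplus} showed that they can be if a few chores may be done more than once. This paper simplifies the proof of that result.

\subsection{\boldmath EF1 and fPO with Surplus for $n$ Agents}

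\paragraph{Surplus.} An allocation with at most $k$ surplus is a tuple $Y=\langle Y_1,\dots,Y_n\rangle$ of sets with union $M$ and $\sum_i|Y_i|\le m+k$. If chore $c$ lies in $\mu_c$ bundles, then one agent does the original and $\mu_c-1$ agents do copies.

\paragraph{Envy-freeness up to one chore (EF1).} We call $Y$ EF1 if, for any agents $i,j$ with $Y_i\neq\emptyset$, some $c\in Y_i$ satisfies $d_i(Y_i\setminus\{c\})\le d_i(Y_j)$.

\paragraph{Fractional Pareto optimality (fPO).} A fractional reallocation of $Y$ is a matrix $y\ge0$ with $\sum_i y_{i,c}=\mu_c$ for all $c$. It gives agent $i$ the disutility $d_i(y_i)=\sum_c y_{i,c}d_i(c)$. We call $Y$ fPO if no such $y$ has $d_i(y_i)\le d_i(Y_i)$ for all $i$, with at least one inequality strict. Thus, as in \cite{surplus}, efficiency refers to the instance that includes the copies.

\begin{theorem}[Akrami et al.~\cite{surplus}]\label{main}
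Every instance with additive disutilities has an EF1 and fPO allocation with at most $n-1$ surplus, and one can be found in polynomial time.
\end{theorem}

The proof in \cite{surplus} rounds an approximate competitive equilibrium with equal incomes (CEEI). Its aim is that every bundle pays at least a common threshold, and at most that threshold once one chore is removed. The obstacle is that the incomes are only nearly equal, whereas EF1 must hold exactly. To overcome it, the authors first make the payment graph acyclic. A first phase then repeatedly deletes edges and moves earnings between agents, and one has to show that the incomes stay close and that no chore loses all its edges. A second phase allocates the remaining chores along a breadth-first search. The analysis consists of two lemmas and six observations.

We keep their starting point and their aim, and replace the rounding. Our idea is to \emph{move the error from the incomes to the supply}. We scale down each fractional bundle so that all incomes are exactly one. Now the chores are slightly under-allocated, but any $k$ of them still have total mass more than $k-1$. Since Hall's condition compares integers, it is unaffected, and a standard matching of chores to unit slots allocates every chore. No forest, redistribution or invariant is needed, and an accuracy of $\frac{1}{2m+1}$ suffices in place of $\frac{1}{5nm}$.

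The approximate equilibrium is a cited black box in \cite{surplus}. We use the same result, and also prove it in Appendix~\ref{app}. The whole argument therefore rests only on linear programming and bipartite matching. The separate result of \cite{surplus} on three agents is not our subject.

\subsection{Further Related Work}

Mahara~\cite{mahara} has since proved that EF1 and fPO allocations exist without surplus, using the KKM lemma, a perturbation and a discrete reallocation procedure. This gives the existence part of Theorem~\ref{main} but not the algorithm: without surplus, polynomial-time computation for general $n$ remains open \cite{murhekar,teh}. We know of no proof of the full theorem other than the original one. Approximate CEEI can be computed by several methods \cite{bcm,cgmm,ckmn}, while finding an exact equilibrium of a linear Fisher market with chores is CLS-complete \cite{kmn,lmtyz}. Exact equilibria were rounded to fair allocations by Barman and Krishnamurthy~\cite{bk} for goods, and by Br\^anzei and Sandomirskiy~\cite{bs} for chores. Certifying EF1 through prices is due to Barman et al.~\cite{bkv}.

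The tools in our rounding are classical. Sorted unit slots come from Shmoys and Tardos~\cite{st}, and covering prescribed vertices on both sides by one matching comes from Mendelsohn and Dulmage~\cite{md}. When all chores are fully allocated, Lemma~\ref{matching} is a known fact about matrix rounding \cite{dfko,bckm}, and Budish et al.~\cite{bckm} use such prefix bounds to control the values of bundles. Qin et al.~\cite{qin} recently applied sorted slots to an approximate market outcome for chores. They obtain approximate EFX, and their income error enters the approximation factor. Our contribution is the shrinking step, which removes this error altogether, and the resulting proof of Theorem~\ref{main}.

\section{Preliminaries}

Running times refer to rational disutilities written in binary. A \emph{fractional allocation} is a matrix $x\ge0$ with $\sum_i x_{i,c}=1$ for every chore $c$, and its row $x_i$ is the bundle of agent $i$. We identify a set of chores with its $0/1$ vector. For $v\in\mathbb R^m$ and prices $p$, we write
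\[
p(v)=\sum_{c}p_cv_c \qquad\text{and}\qquad v[t]=v_1+\dots+v_t ,
\]
with $v[0]=0$. In particular, for a set $S$, $S[t]$ counts the chores of $S$ among $1,\dots,t$.

\begin{observation}\label{abel}
Let $p_1\ge\dots\ge p_m\ge0$. If $u[t]\le v[t]$ for all $t$, then $p(u)\le p(v)$.
\end{observation}
\begin{proof}
With $p_{m+1}=0$, we have $p(v)-p(u)=\sum_{t=1}^m(p_t-p_{t+1})(v[t]-u[t])\ge0$.
\end{proof}

\paragraph{Fisher market.} At prices $p$, agent $i$ earns $p(x_i)$. In an equilibrium, she works only on chores with the least disutility per unit of pay. Below, this least ratio is $1/w_i$.

\begin{definition}
A fractional allocation $x$, prices $p>0$ and weights $w>0$ form an \emph{equilibrium} if $p_c\le w_id_i(c)$ for all $i$ and $c$, with equality whenever $x_{i,c}>0$.
\end{definition}

\begin{proposition}[Chaudhury et al.~\cite{cgmm}]\label{ceei}
If all disutilities are positive, one can compute in polynomial time an equilibrium in which
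\begin{equation}\label{income}
1\le p(x_i)\le 1+\tfrac1m\qquad\text{for all agents } i.
\end{equation}
\end{proposition}

Indeed, \cite[Theorem~1]{cgmm} computes an equilibrium with all incomes in $[1-\epsilon,1+\epsilon]$, in time polynomial in the input size and $1/\epsilon$. Take $\epsilon=\frac1{2m+1}$ and divide $p$ and $w$ by $1-\epsilon$. Appendix~\ref{app} gives a direct proof.

\section{EF1 + fPO + Surplus}

We first show that an almost complete fractional allocation can be rounded to a complete one, changing each prefix of each bundle by less than one chore. When the chores are sorted by price, this controls every income up to one chore, and Theorem~\ref{main} follows.

\begin{lemma}\label{matching}
Let $z\ge0$ satisfy $1-\frac1m<\sum_i z_{i,c}\le1$ for every chore $c$, and let $S_i=\{c: z_{i,c}>0\}$. In polynomial time one can partition $M$ into sets $X_i\subseteq S_i$ such that
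\[
z_i[t]-1<X_i[t]<z_i[t]+1\qquad\text{for all } i \text{ and } t.
\]
\end{lemma}
\begin{proof}
Give each agent $i$ her own copy of the real line, on which chore $c$ occupies the interval $(z_i[c-1],z_i[c]]$ of length $z_{i,c}$. Her \emph{slots} are the intervals $(s-1,s]$ for $s=1,\dots,\lceil z_i[m]\rceil$. A slot is \emph{full} if $s\le z_i[m]$. Join a chore to a slot if their intervals meet on the line of the slot's owner. Consider any $k$ with $k\ge1$.
\begin{itemize}
\item Any $k$ full slots have at least $k$ neighbors, because they are entirely covered by chores, and each chore has total length at most $1$ over all lines.
\item Any $k$ chores have at least $k$ neighbors, because their total length exceeds $k-\frac km\ge k-1$, so they do not fit into $k-1$ slots.
\end{itemize}
By Hall's theorem, some matching covers the full slots, and every maximum matching covers the chores. Compute the former and enlarge it to a maximum matching by augmenting paths. Matched vertices stay matched, so the result covers all full slots and all chores.

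Let $X_i\subseteq S_i$ consist of the chores matched to slots of $i$. On her line, chores $1,\dots,t$ occupy exactly $(0,z_i[t]]$. This interval contains $\lfloor z_i[t]\rfloor$ full slots, each of which is matched to one of these chores, and it meets only $\lceil z_i[t]\rceil$ slots. Hence $\lfloor z_i[t]\rfloor\le X_i[t]\le\lceil z_i[t]\rceil$.
\end{proof}

Algorithm~\ref{alg} is the entire rounding procedure.

\begin{algorithm}[ht]
\caption{$\mathtt{shrinkAndMatch}(x,p)$}\label{alg}
\textbf{Input:} A fractional allocation $x$ and prices $p>0$ satisfying \eqref{income}.\\
\textbf{Output:} An allocation $Y$ with surplus.
\begin{algorithmic}[1]
\State Number the chores so that $p_1\ge\dots\ge p_m$.
\State Set $z_i\gets x_i/p(x_i)$ and $S_i\gets\{c:x_{i,c}>0\}$ for every agent $i$.
\State Compute the partition $X$ of Lemma~\ref{matching} for $z$.
\State Set $Y_i\gets X_i$ if $p(X_i)\ge1$, and $Y_i\gets X_i\cup\{\min(S_i\setminus X_i)\}$ otherwise.
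\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{rounding}
Algorithm~\ref{alg} returns an allocation $Y$ with at most $n-1$ surplus. For every agent $i$, we have $Y_i\subseteq S_i$, and some chore $b_i\in Y_i$ satisfies
\begin{equation}\label{threshold}
p(Y_i\setminus\{b_i\})\le 1\le p(Y_i).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{income}, $\frac{m}{m+1}x\le z\le x$. Since $\frac m{m+1}>1-\frac1m$, Lemma~\ref{matching} applies. Fix an agent $i$, and note that $p(z_i)=1$.

Suppose $p(X_i)\ge1$, so that $Y_i=X_i$. Let $b_i=\min X_i$. For every $t$,
\[
(Y_i\setminus\{b_i\})[t]=\max\{X_i[t]-1,\,0\}\le z_i[t].
\]
Observation~\ref{abel} gives $p(Y_i\setminus\{b_i\})\le p(z_i)=1$.

Suppose $p(X_i)<1$. The entries of $z_i$ are at most $1$, so $p(S_i)\ge p(z_i)=1$. Hence $b_i=\min(S_i\setminus X_i)$ exists, and $p(Y_i\setminus\{b_i\})=p(X_i)<1$. Moreover,
\[
Y_i[t]=S_i[t]\ge z_i[t]\quad\text{for } t<b_i,
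\qquad
Y_i[t]=X_i[t]+1> z_i[t]\quad\text{for } t\ge b_i .
\]
Observation~\ref{abel} gives $p(Y_i)\ge p(z_i)=1$.

Finally, $X$ partitions $M$, so $\sum_i p(X_i)=\sum_i p(x_i)\ge n$. Thus some agent has $p(X_i)\ge1$ and takes no copy. Each of the other agents takes at most one.
\end{proof}

It remains to translate prices back into disutilities, which is standard.

\begin{restated}
Every instance with additive disutilities has an EF1 and fPO allocation with at most $n-1$ surplus, and one can be found in polynomial time.
\end{restated}
\begin{proof}
Set aside each chore that has zero disutility for some agent, and reserve it for one such agent. If no chore is left, this assignment costs everyone zero and we are done. Otherwise, apply Proposition~\ref{ceei} and Algorithm~\ref{alg} to the remaining chores, obtaining $p$, $w$ and $Y$. Then add the reserved chores to their agents' bundles at price $0$. All of this takes polynomial time.

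By Lemma~\ref{rounding}, the surplus is at most $n-1$ and \eqref{threshold} holds. Every $c\in Y_i$ either has $x_{i,c}>0$ or was reserved for $i$. Therefore
\[
p_c\le w_id_i(c)\quad\text{for all } i,c,\qquad\text{with equality if } c\in Y_i .
\]

\noindent\textbf{EF1.} For any agents $i$ and $j$,
\[
w_id_i(Y_i\setminus\{b_i\})=p(Y_i\setminus\{b_i\})\le1\le p(Y_j)\le w_id_i(Y_j).
\]

\noindent\textbf{fPO.} Every fractional reallocation $y$ of $Y$ satisfies
\[
\sum_i w_id_i(y_i)\ge\sum_i p(y_i)=\sum_i p(Y_i)=\sum_i w_id_i(Y_i).
\]
All weights are positive, so $y$ does not Pareto dominate $Y$.
\end{proof}

\paragraph{Remark.} The tolerance $\frac1m$ in \eqref{income} is nearly the largest for which Lemma~\ref{rounding} can hold. Let $m\ge3$. Suppose that one agent holds $m-1$ whole chores of equal price, and a second agent holds the last chore, at price $1$. Then $Y_i\subseteq S_i$ forces $Y=x$, and \eqref{threshold} fails as soon as the first agent earns more than $1+\frac1{m-2}$.

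\section{Conclusion}

An approximate equilibrium becomes an EF1 and fPO allocation with at most $n-1$ surplus after one rescaling, one matching and at most one copy per agent. The copies serve only to lift underpaid agents to the common threshold. By Mahara's theorem they are not needed for existence. Whether a polynomial-time algorithm can do without them is still open.

\appendix
\section{Equilibria with Nearly Equal Incomes}\label{app}

For completeness, we prove Proposition~\ref{ceei}. The algorithm is the greedy Frank--Wolfe method of Chaudhury, Kroer, Mehta and Nan~\cite{ckmn}, analyzed here through the AM--GM inequality.

\begin{proof}[Proof of Proposition~\ref{ceei}]
Consider the polyhedron
\[
Q=\Big\{(w,p)\in\mathbb R^n\times\mathbb R^m:\ \sum_c p_c=1,\quad p_c\le w_id_i(c)\ \text{ for all } i,c\Big\}.
\]
Summing over $c$ shows that $w_i\ge1/d_i(M)$ on $Q$. For fixed $w$ the feasible $p$ are bounded, so $Q$ contains no line. We maintain the $w$-part $u$ of a point of $Q$. Initially $u_i=1/d_i(1)$, which is feasible with $p=(1,0,\dots,0)$.

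\emph{One round.} Find a vertex $(w,p)$ of $Q$ that minimizes $\sum_i w_i/u_i$, and put $r_i=w_i/u_i$. Also solve the dual program, which maximizes $\lambda$ subject to
\[
y\ge0,\qquad \sum_i y_{i,c}=\lambda\ \text{ for all } c,\qquad d_i(y_i)=1/u_i\ \text{ for all } i.
\]
By strong duality $\lambda=\sum_i r_i>0$, so $x=y/\lambda$ is a fractional allocation. By complementary slackness, $p_c=w_id_i(c)$ whenever $x_{i,c}>0$. Every chore has such an agent, so $p>0$. Hence $x,p,w$ form an equilibrium, with incomes $p(x_i)=w_id_i(x_i)=r_i/\lambda$. If $\max_i r_i\le(1+\frac1m)\min_i r_i$, divide $p$ and $w$ by the least income and stop; then \eqref{income} holds. Otherwise, set $u\gets w$ and repeat.

\emph{Running time.} Since $u$ is feasible, $\sum_i r_i\le n$. Let $\delta=\frac1{2m+1}$. In a round that does not stop, $a=\max_i r_i$ and $b=\min_i r_i$ satisfy $\frac{a-b}{a+b}>\delta$, and so $ab<(1-\delta^2)\big(\frac{a+b}2\big)^2$. Replacing $a$ and $b$ by their mean preserves the sum of the $r_i$, so by AM--GM the resulting product is at most $1$. Thus $\prod_i r_i<1-\delta^2$, and the round multiplies $\prod_i u_i$ by less than $1-\delta^2$. This product starts at $\prod_i 1/d_i(1)$ and never falls below $\prod_i 1/d_i(M)$. The number of rounds is therefore at most
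\[
1+(2m+1)^2\sum_i\ln\frac{d_i(M)}{d_i(1)} .
\]
After the first round, $u$ is part of a vertex of the fixed polyhedron $Q$. Its encoding length is thus bounded by one polynomial in the input size, and every round takes polynomial time. For arbitrary real disutilities, the same bound on the number of rounds proves existence.
\end{proof}

\end{document}
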